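\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dn}[1]{{\downarrow}#1}
\newcommand{\cf}{\mathrel{\#}}
\newcommand{\en}{\mathsf{en}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\flag}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hyperbolic Event Structures]{Thiagarajan's Conjecture for\\ Hyperbolic Event Structures}
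\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thiagarajan conjectured that an event structure of finite degree with finitely many futures is the unfolding of a finite 1-safe Petri net. Chalopin and Chepoi refuted this with an example containing an infinite grid, and left open the case of hyperbolic domains, where grids are bounded. We settle that case. The conjecture remains false: there are continuum many regular event structures with hyperbolic domains, and we give explicit ones which no finite net generates. They also show that regularity does not imply strong regularity. On the other hand, an event structure with a hyperbolic domain is the unfolding of a finite 1-safe net if and only if it is strongly regular. The proof does not need Agol's theorem. As a consequence, it is undecidable whether a strongly regular event structure is the unfolding of a finite 1-safe net.
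\end{abstract}

\maketitle

\section{Introduction}

Event structures describe a concurrent system through its events and the causality and conflict between them. They arise from Petri nets~\cite{NPW81}, from process calculi~\cite{WN95} and from Mazurkiewicz traces~\cite{RT91}. The unfolding of a finite net is usually infinite, and one would like to recognise such unfoldings from the event structure alone.

For sequential systems the answer is classical: a finitely branching tree is the unfolding of a finite graph exactly when it has finitely many subtrees up to isomorphism. Thiagarajan~\cite{Thi96,Thi02} called an event structure \emph{regular} if it has finite degree and finitely many futures up to isomorphism. He conjectured that the regular event structures are the unfoldings of finite 1-safe Petri nets. This holds for conflict-free event structures~\cite{NT02} and for context-free domains~\cite{BDR99}.

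Chalopin and Chepoi~\cite{CC20} disproved the conjecture by encoding an aperiodic tiling in an infinite grid of configurations. Their counterexample is \emph{strongly regular}, meaning that it comes from the universal cover of a finite nonpositively curved cube complex. Using Agol's theorem~\cite{Agol13}, they also proved the conjecture for strongly regular event structures for which the whole universal cover is hyperbolic. Among the problems they left open~\cite[Section~8]{CC20} are the following.
\begin{description}
\item[Q1] Does the conjecture hold for all regular event structures with hyperbolic domains?
\item[Q2] Is every regular event structure strongly regular?
\item[Q3] Is it decidable whether a strongly regular event structure is the unfolding of a finite 1-safe net?
\end{description}
We answer all three negatively, and we find the correct statement for hyperbolic domains. More precisely:
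\begin{itemize}
\item For each binary sequence $\omega$ we construct a regular event structure $\E_\omega$ with a hyperbolic domain. It is the unfolding of a finite 1-safe net, or strongly regular, exactly when $\omega$ is eventually periodic (Theorem~\ref{thm:counter}).
\item An event structure with a hyperbolic domain is the unfolding of a finite 1-safe net if and only if it is strongly regular (Theorem~\ref{thm:char}).
\item The problem in Q3 is undecidable (Theorem~\ref{thm:undec}).
\end{itemize}

We use the language of the theory of reversible computation of Lanese, Phillips and Ulidowski~\cite{LPU23}. They add reverse transitions to a transition system and derive its global properties from a few axioms. One such property is the Parabolic Lemma, which rearranges any path into a backward path followed by a forward one. For event structures this amounts to passing through the intersection of two configurations. We use it to turn constructions which look around a state, moving in both directions, into constructions which look only at the future of a slightly earlier state. Regularity can then be applied to them.

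The counterexample shows where this stops working. An observer who can undo events reads the $n$th bit of $\omega$ by walking round all the states at depth $n$. No future other than that of the initial state contains this walk, and so regularity says nothing about $\omega$.

Table~\ref{t:list} collects the axioms and properties that we use.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Acronym} & \textbf{Name} & \textbf{Defined in} & \textbf{Proved in} & \textbf{Using}\\
\hline
BD & Bounded Degree & Def.~\ref{def:axioms} & Axiom & implied by RP\\
FF & Finitely many Futures & Def.~\ref{def:axioms} & Axiom & implied by RP\\
BG & Bounded Grids & Def.~\ref{def:axioms} & Axiom & -\\
RP & Regular Ports & Def.~\ref{def:axioms} & Axiom & implied by RN\\
\hline
PL & Parabolic Lemma & Prop.~\ref{prop:PL} & Prop.~\ref{prop:PL} & \cite{LPU23}\\
RC & Regular Colouring & Def.~\ref{def:RC} & Prop.~\ref{prop:RC} & BG, RP\\
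RN & Regular Nice labelling & Def.~\ref{def:RN} & Prop.~\ref{prop:RN} & BD, BG, RC\\
\hline
\end{tabular}
\medskip
\caption{Axioms and properties. Regularity is BD together with FF, and BG is equivalent to hyperbolicity.}\label{t:list}
\end{table}

Section~\ref{sec:es} recalls event structures and equips them with reverse transitions. Section~\ref{sec:basic} introduces the axioms and their first consequences. The characterisation is proved in Section~\ref{sec:labels}, the counterexamples are built in Section~\ref{sec:counter}, and Section~\ref{sec:undec} treats undecidability. We compare with earlier work in Section~\ref{sec:related} and close with some questions.

\section{Event Structures with Reverse Transitions}\label{sec:es}

\begin{definition}[Event structure]
An \emph{event structure} $\E=(E,\leq,\cf)$ consists of a partially ordered set of events and an irreflexive symmetric \emph{conflict} relation $\cf$. Each set $\dn e=\{e':e'\leq e\}$ is finite, and $e\cf e'\leq e''$ implies $e\cf e''$. Two events are \emph{concurrent} if they are incomparable and not in conflict.
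\end{definition}

A \emph{configuration} is a finite, downward closed, conflict-free set of events. The \emph{domain} of $\E$ is the set of its configurations. Two configurations are \emph{compatible} if their union is a configuration. An event $e\notin x$ is \emph{enabled} at $x$ if $x\cup\{e\}$ is a configuration, and $\en(x)$ is the set of such events. Configurations are closed under intersection, and between configurations $x\subseteq y$ there are configurations of every intermediate size.

\begin{definition}[Transitions]
For $e\in\en(x)$ there is a \emph{forward transition} from $x$ to $x\cup\{e\}$ and a \emph{backward transition} from $x\cup\{e\}$ to $x$. Both have event $e$. Two transitions are \emph{independent} if their events are concurrent.
\end{definition}

This is a combined labelled transition system with independence in the sense of~\cite{LPU23}, with events as labels.

\begin{proposition}[Parabolic Lemma, PL]\label{prop:PL}
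If a path from $x$ to $y$ has $r$ backward transitions, then there is a path from $x$ to $y$ consisting of at most $r$ backward transitions followed by forward transitions.
\end{proposition}
\begin{proof}
Independent transitions with the same source can be completed to a diamond. Distinct backward transitions with the same source are independent, since distinct maximal events of a configuration are concurrent. These are the axioms SP and BTI of~\cite{LPU23}. By~\cite[Proposition~3.4]{LPU23}, they allow any path to be replaced by a backward path followed by a forward path, with the same endpoints and no greater length. On both paths the number of forward transitions minus the number of backward ones is $|y|-|x|$. Hence the number of backward transitions does not increase.
\end{proof}

A shortest path from $x$ to $y$ goes back to $x\cap y$ and then forward. Its length is the \emph{distance} $\dist(x,y)=|x\setminus y|+|y\setminus x|$.

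The \emph{future} $\F(x)$ is the set of configurations containing $x$. The \emph{residual} $\E/x$ is the restriction of $\E$ to the events which are neither in $x$ nor in conflict with an event of $x$. An isomorphism $\varphi:\E/x\to\E/x'$ induces a bijection $y\mapsto x'\cup\varphi(y\setminus x)$ from $\F(x)$ to $\F(x')$, also written $\varphi$. It preserves transitions, sizes of set differences and distances. Conversely, every isomorphism between the forward transition graphs of two futures arises in this way~\cite{NPW81}. We therefore speak interchangeably of isomorphisms of futures and of residuals. When events, transitions or configurations carry labels, isomorphisms of \emph{labelled futures} must preserve them.

\begin{definition}\label{def:RN}
\textbf{Regular nice labelling (RN)}: there is a labelling of the events by a finite set such that distinct events enabled at the same configuration have distinct labels, and there are finitely many labelled futures up to isomorphism.
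\end{definition}

A cube complex is \emph{directed} if its edges are oriented so that opposite sides of each square point the same way. Let $Y$ be a finite directed nonpositively curved cube complex, and let $\tilde v$ be a vertex of its universal cover. The vertices reachable from $\tilde v$ by directed paths form the forward transition graph of an event structure~\cite{CC20}. Event structures obtained in this way are called \emph{strongly regular}.

We call $\E$ a \emph{net unfolding} if it is isomorphic to the event structure of a finite 1-safe Petri net. The following known results are all that we need about nets.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item An event structure is a net unfolding if and only if it satisfies RN (Thiagarajan~\cite{Thi02} and Morin~\cite{Mor05}; see~\cite[Section~2.2]{CC19}).
\item Every net unfolding is strongly regular (Chalopin and Chepoi~\cite{CC19}).
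\end{enumerate}
\end{theorem}

\section{Basic Properties}\label{sec:basic}

A \emph{port labelling} labels the forward transitions by a finite set, so that distinct transitions with the same source have distinct labels. Two transitions with the same event may receive different labels.

\begin{definition}[Axioms]\label{def:axioms}
An event structure satisfies:
\begin{description}
\item[Bounded degree (BD)] if there is $d$ with $|\en(x)|\leq d$ for all $x$;
\item[Finitely many futures (FF)] if it has finitely many futures up to isomorphism;
\item[Bounded grids (BG)] if there is an integer $K\geq1$ such that all compatible $x,y$ satisfy $\min(|x\setminus y|,|y\setminus x|)\leq K$;
\item[Regular ports (RP)] if it has a port labelling with finitely many labelled futures up to isomorphism.
\end{description}
It is \emph{regular} if it satisfies BD and FF.
\end{definition}

We mostly use BG in the following form: if $x,y$ are compatible and $|x|\leq|y|$, then $|x\setminus y|\leq K$.

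Recall that a metric space is \emph{hyperbolic}~\cite{Gro87} if for some base point $o$, or equivalently for every base point, there is $\delta$ such that
\[
(x|z)\geq\min\{(x|y),(y|z)\}-\delta\qquad\text{for all }x,y,z,
\]
where $(x|y)=\frac12(\dist(o,x)+\dist(o,y)-\dist(x,y))$.

\begin{proposition}\label{prop:hyp}
An event structure satisfies BG if and only if its domain is hyperbolic.
\end{proposition}
\begin{proof}
Take $o=\emptyset$, so that $(x|y)=|x\cap y|$. The configurations $x\cap y$ and $y\cap z$ are compatible. Hence BG gives $|x\cap y\cap z|\geq\min(|x\cap y|,|y\cap z|)-K$, and the inequality holds with $\delta=K$. Conversely, for compatible $x,z$ take $y=x\cup z$. The inequality becomes $|x\cap z|\geq\min(|x|,|z|)-\delta$, which is BG.
\end{proof}

\begin{proposition}\label{prop:RP}
RP implies regularity. Each of the following implies RP:
\begin{enumerate}
\item RN;
\item strong regularity;
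\item regularity, when no future has a non-trivial automorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
The first statement is immediate. For (1), give each transition the label of its event. For (2), label each transition by its image in the finite complex. Edges leaving one vertex have distinct images, and vertices with the same image are related by a deck transformation, which identifies their labelled futures. For (3), label the transition from $x$ with event $e$ by the isomorphism class of the pair $(\E/x,e)$. There are finitely many classes, distinct events at $x$ give distinct classes, and every isomorphism of futures preserves these labels.
\end{proof}

The next lemma is our main use of PL. It places a whole neighbourhood of a future inside the future of a nearby earlier state.

\begin{lemma}[Rollback Lemma]\label{lem:rollback}
Suppose that BD holds, and let $r\geq0$.
\begin{enumerate}
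\item Every ball of radius $r$ has at most $(2d+1)^r$ elements.
\item Every configuration $x$ contains a configuration $x^{[r]}$ such that $|x\setminus x^{[r]}|\leq r(2d+1)^r$ and all configurations within distance $r$ of $\F(x)$ belong to $\F(x^{[r]})$.
\item An isomorphism $\F(x^{[r]})\to\F(y^{[r]})$ sending $x$ to $y$ maps the configurations within distance $r$ of $\F(x)$ bijectively onto those within distance $r$ of $\F(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximal events of a configuration are all enabled once they have all been undone. So at most $d$ backward transitions leave any configuration, which gives (1).

Let $x^{[r]}$ be the intersection of the configurations reachable from $x$ by at most $r$ backward transitions. The size bound follows from (1). A configuration within distance $r$ of $\F(x)$ is reached from $x$ by a path with at most $r$ backward transitions, so it contains $x^{[r]}$ by PL. This proves (2).

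For (3), apply (2) to $x$ and to $y$, and note that the isomorphism preserves distances and maps $\F(x)$ onto $\F(y)$.
\end{proof}

Under BG, undoing enough events brings two states close together, whichever events are undone.

\begin{lemma}[Contraction Lemma]\label{lem:contract}
Suppose that BG holds. Let $u\subseteq y$ and $w\subseteq z$ be configurations with $|y|=|z|$, $\dist(y,z)\leq2L$ and $|u|=|w|\leq|y|-L$. Then $\dist(u,w)\leq4K$.
\end{lemma}
\begin{proof}
We have $|y\cap z|\geq|y|-L$, so there is a configuration $v\subseteq y\cap z$ of size $|u|$. Since $u$ and $v$ are compatible and of equal size, $\dist(u,v)\leq2K$. Likewise $\dist(v,w)\leq2K$.
\end{proof}

\section{From Ports to Events}\label{sec:labels}

We now show that BG and RP imply RN. We first colour the configurations, and then use the colours to label the events.

\subsection{Colouring configurations}

\begin{definition}\label{def:RC}
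\textbf{Regular colouring (RC)}: for every $R$ there is a colouring of the configurations by a finite set such that distinct configurations at distance at most $R$ have distinct colours, and there are finitely many coloured futures up to isomorphism.
\end{definition}

We shall name a configuration by the colour of an earlier one and a path from there. To keep the number of colours bounded we use one round of the colour reduction of Cole and Vishkin~\cite{CV86}, in the version for bounded degree of Goldberg, Plotkin and Shannon~\cite{GPS88}.

\begin{lemma}\label{lem:reduce}
For all positive integers $\Delta,m$ there is $C$ with the following property. If $|P|=Cm$, one can assign a value $g(a,X)\in\{1,\dots,C\}$ to each $a\in P$ and each $X\subseteq P$ with $|X|\leq\Delta$, so that $g(a,X)\neq g(b,Y)$ whenever $a\neq b$ and $b\in X$.
\end{lemma}
\begin{proof}
Encode the elements of $P$ by bit strings of length $k=\lceil\log_2(Cm)\rceil$. For each $b\in X\setminus\{a\}$ form the pair $(i,a_i)$, where $i$ is the first position at which $a$ and $b$ differ. Let $g(a,X)$ be the set of these pairs. The pair formed for $b$ is not in $g(b,Y)$, whose members all have the form $(j,b_j)$. There are at most $(2k+1)^\Delta$ values, and this is at most $C$ when $C$ is large.
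\end{proof}

\begin{proposition}\label{prop:RC}
If an event structure satisfies BG and RP then it satisfies RC.
\end{proposition}
\begin{proof}
Fix a port labelling as in RP. We may assume $R\geq4K$. Put $L=R+1$, and call a configuration a \emph{checkpoint} if its size is a multiple of $L$.

Let $h(y)=0$ if $|y|<L$, and otherwise let $h(y)$ be the largest multiple of $L$ not exceeding $|y|-L$. The \emph{anchors} of $y$ are the configurations $u\subseteq y$ of size $h(y)$. They are checkpoints, and $|y\setminus u|<2L$. The \emph{neighbours} of $y$ are the other configurations of size $|y|$ within distance $R$ of $y$.

Let $W$ be the set of sequences of fewer than $2L$ port labels. Apply Lemma~\ref{lem:reduce} with $\Delta=(2d+1)^R$, $m=|W|$ and $P=\{1,\dots,C\}\times W$, and order $P$ linearly. By induction on size we define $p$ on all configurations and $c$ on checkpoints. We set $c(\emptyset)=1$ and
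\begin{align*}
p(y)&=\min\{(c(u),\rho): u\text{ is an anchor of }y,\\
&\hspace{8em}\rho\text{ labels a forward path from }u\text{ to }y\},\\
c(y)&=g\bigl(p(y),\{p(y'):y'\text{ is a neighbour of }y\}\bigr)\qquad(y\neq\emptyset).
\end{align*}
We claim that $p$ is the required colouring.

\emph{Separation.} We show by induction on size that neighbours have different values of $p$, and also of $c$ if they are checkpoints. Suppose that neighbours $y,y'$ have $p(y)=p(y')$, with the minimum attained at anchors $u,u'$. If $|y|<L$ then $u=u'=\emptyset$. Otherwise Lemma~\ref{lem:contract} gives $\dist(u,u')\leq4K\leq R$. As $c(u)=c(u')$, the induction hypothesis again gives $u=u'$. A sequence of port labels determines at most one path from $u$, so $y=y'$, a contradiction. The statement for $c$ now follows from Lemma~\ref{lem:reduce}.

Finally, $p(y)$ determines $|y|$ modulo $L$. Since $R<L$, configurations of different sizes at distance at most $R$ also have different colours.

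\emph{Finiteness.} Let $x$ be a checkpoint and put $r=4K+R$, so that $r\leq2L$. Let $T(x)$ be the set of checkpoints $y$ such that $\dist(y,z)\leq4K$ for some $z\in\F(x)$ with $|z|=|y|$. Let $S(x)$ be the set of configurations $y$ such that $|y|\geq|x|+L$ and $\dist(y,z)\leq r$ for some $z\in\F(x)$ with $|z|=|y|$. Then:
\begin{enumerate}
\item[(a)] if $y\in T(x)$ and $|y|>|x|$, then $y$ and its neighbours belong to $S(x)$;
\item[(b)] if $y\in S(x)$, then its anchors belong to $T(x)$.
\end{enumerate}
Here (a) is the triangle inequality. For (b), note that $h(y)\geq|x|$, choose $w$ of size $h(y)$ with $x\subseteq w\subseteq z$, and apply Lemma~\ref{lem:contract}.

The \emph{signature} of $x$ is the isomorphism class of the port-labelled future $\F(x^{[r]})$, with $x$ marked and with the values of $c$ recorded on the members of $T(x)$ of size $|x|$. By Lemma~\ref{lem:rollback}, these extra data concern configurations a bounded number of forward steps from $x^{[r]}$. Hence RP implies that there are finitely many signatures.

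Suppose that checkpoints $x,x'$ have the same signature, via $\varphi$. By Lemma~\ref{lem:rollback}(3), $\varphi$ maps $T(x)$ onto $T(x')$ and $S(x)$ onto $S(x')$. It shifts all sizes by the same multiple of $L$. By (a) and (b), applied to $x$ and to $x'$, it maps the neighbours of $y$ onto those of $\varphi(y)$ in case (a), and the anchors of $y$ onto those of $\varphi(y)$ in case (b). It also preserves the labels of forward paths from anchors.

Induction on size now shows that $\varphi$ preserves $c$ on $T(x)$ and $p$ on $S(x)$. At size $|x|$ this is recorded in the signature. At each larger size we obtain it first for $p$, using (b), and then for $c$, using (a).

Let $v$ be a configuration with $|v|\geq L$, and let $x$ be one of its anchors. Then $\F(v)\subseteq S(x)$. So the coloured future of $v$ is determined by the signature of $x$ and the label sequence of a forward path from $x$ to $v$. These data have finitely many values, and only finitely many configurations have size less than $L$.
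\end{proof}

\subsection{Labelling events}

It is not enough to label $e$ by the colour of $\dn e$. An event $f$ may stay enabled for a long time, and then it is enabled together with events $e$ for which $\dn e$ is far from $\dn f$. A second component of the label deals with such pairs.

\begin{proposition}\label{prop:RN}
If an event structure satisfies BD, BG and RC then it satisfies RN.
\end{proposition}
\begin{proof}
Take a colouring $p$ as in RC with $R=4K+2$, and put $J=2K+1$. For an event $e$, let $D(e)$ be the set of events which are maximal in some configuration $t$ satisfying
\begin{equation}\label{eq:D}
|t|=|\dn e|-J\qquad\text{and}\qquad|t\setminus\dn e|\leq K+1.
\end{equation}
Such a $t$ has distance at most $J+2(K+1)=4K+3$ from $\dn e$. Hence $D(e)$ has bounded size and can be read off from the ball of radius $4K+4$ about $\dn e$. Also $|\dn f|<|\dn e|$ for $f\in D(e)$. We may therefore define
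\[
\mu(e)=\min\bigl(\mathbb N\setminus\{\mu(f):f\in D(e)\}\bigr),\qquad
\lambda(e)=(p(\dn e),\mu(e)).
\]
The labelling $\lambda$ takes finitely many values.

\emph{Separation.} Let $e\neq f$ be enabled at the same configuration, with $|\dn f|\leq|\dn e|$. Then $\dn e\setminus\{e\}$ and $\dn f\setminus\{f\}$ are compatible, so BG gives $|\dn f\setminus\dn e|\leq K+1$.

If $|\dn f|>|\dn e|-J$, then $\dist(\dn e,\dn f)\leq2(K+1)+2K=R$, and so $p(\dn e)\neq p(\dn f)$.

Otherwise consider the configuration $t_1=(\dn e\setminus\{e\})\cup\dn f$. It has $f$ as a maximal event, and $|t_1|\geq|\dn e|$. A configuration $t$ of size $|\dn e|-J$ between $\dn f$ and $t_1$ satisfies~\eqref{eq:D}. Hence $f\in D(e)$ and $\mu(e)\neq\mu(f)$.

\emph{Finiteness.} Fix a configuration $x$ and put $r=7K+5$. Let
\[
U=\{e:|\dn e\setminus z|\leq J\text{ for some }z\in\F(x)\}.
\]
Every event $e$ of $\E/x$ belongs to $U$, as we can take $z=x\cup\dn e$.

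We first show that $e\in U$ implies $D(e)\subseteq U$. Let $z$ witness $e\in U$, and let $t$ satisfy~\eqref{eq:D}. The configurations $t\cap\dn e$ and $z\cap\dn e$ are compatible, and $|t\cap\dn e|\leq|\dn e|-J\leq|z\cap\dn e|$. By BG,
\[
|t\setminus z|\leq|t\setminus\dn e|+|(t\cap\dn e)\setminus z|\leq(K+1)+K=J.
\]
So all the events of $t$ belong to $U$.

Call $e$ \emph{recent} if $e\in U$ and $|x\setminus\dn e|\leq K$. Call it \emph{shallow} if it is an event of $\E/x^{[r]}$ and $|\dn e\setminus x|\leq J+K$. If $z$ witnesses $e\in U$, then $x$ and $z\cap\dn e$ are compatible. Applying BG to them, we see that every event of $\E/x^{[r]}$ which belongs to $U$ is recent or shallow. In particular this holds for the events of $\E/x$.

If $e$ is recent, then $\dn e$ has distance at most $J+K=3K+1$ from $x\cup(z\cap\dn e)\in\F(x)$. By Lemma~\ref{lem:rollback}, the ball of radius $4K+4$ about $\dn e$ lies in $\F(x^{[r]})$. Hence $e$ and the members of $D(e)$ are events of $\E/x^{[r]}$, and each member of $D(e)$ is recent or shallow.

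Define the signature of $x$ to be the isomorphism class of the coloured future $\F(x^{[r]})$, with $x$ marked and with $\lambda$ recorded on the shallow events. Each shallow event occurs within a bounded number of forward steps from $x^{[r]}$, so there are finitely many signatures.

Suppose that $x,x'$ have the same signature, via $\varphi$. We show by induction on $|\dn e|$ that $\lambda(\varphi(e))=\lambda(e)$ for every event $e$ which is recent for $x$. By Lemma~\ref{lem:rollback}(3), $\varphi$ maps the ball of radius $4K+4$ about $\dn e$ onto the ball of that radius about $\varphi(\dn e)$. In particular, exactly one backward transition leaves $\varphi(\dn e)$, and its event is $\varphi(e)$. Therefore $\varphi(\dn e)=\dn{\varphi(e)}$. It follows that
\[
p(\dn{\varphi(e)})=p(\dn e)\qquad\text{and}\qquad D(\varphi(e))=\varphi(D(e)).
\]
The map $\varphi$ preserves $\lambda$ on $D(e)$: on recent events by induction, and on shallow events by the signature. Hence $\mu(\varphi(e))=\mu(e)$, which completes the induction.

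Thus $\varphi$ restricts to an isomorphism $\E/x\to\E/x'$ preserving $\lambda$, and there are finitely many labelled futures.
\end{proof}

\begin{theorem}\label{thm:char}
Let $\E$ have a hyperbolic domain. The following are equivalent:
\begin{enumerate}
\item $\E$ is a net unfolding;
\item $\E$ is strongly regular;
\item $\E$ satisfies RP.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:known}(2) gives (1)$\Rightarrow$(2), and Proposition~\ref{prop:RP} gives (2)$\Rightarrow$(3). Assume (3). Then BD holds, and BG holds by Proposition~\ref{prop:hyp}. Propositions~\ref{prop:RC} and~\ref{prop:RN} yield RN, and Theorem~\ref{thm:known}(1) yields (1).
\end{proof}

\begin{corollary}\label{cor:rigid}
A regular event structure with a hyperbolic domain is a net unfolding if none of its futures has a non-trivial automorphism.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:RP}(3) and Theorem~\ref{thm:char}.
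\end{proof}

\begin{example}[The role of BG]
The counterexample of~\cite{CC20} satisfies RP but not RN, so hyperbolicity cannot be dropped from Theorem~\ref{thm:char}. Two concurrent infinite chains satisfy RN but not BG.
\end{example}

\section{Regularity Is Not Enough}\label{sec:counter}

By Corollary~\ref{cor:rigid}, a counterexample for Q1 must have futures with symmetries. We take an event structure whose configurations of each size form a cycle, and we place a double cover over each cycle. Performing any event cuts all the cycles, after which a twisted cover is isomorphic to an untwisted one.

\subsection{The base}

Consider the five letters $s\in\Z/5$, with $s$ and $s'$ independent when $s'=s\pm1$. The independence graph is a pentagon. A \emph{trace} is a word up to swapping adjacent independent letters. Let $\first(x)$ and $\last(x)$ be the sets of letters with which a trace $x$ can begin and end. If $x$ is non-empty, each of these sets consists of one letter or of two independent letters.

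Traces ordered by prefix are the configurations of an event structure~\cite{RT91,WN95}. Its events are the \emph{prime} traces, those with a single last letter, which we call the letter of the event. Concurrent events have independent letters, and two events enabled at the same trace are concurrent if their letters are independent.

A trace is \emph{reduced} if none of its words has a factor $ss$. Equivalently, no event of the trace has an immediate cause with the same letter. So a trace is reduced exactly when all its prime prefixes are. Let $\B$ be the restriction of the trace event structure to the reduced primes. Its configurations are the reduced traces, that is, the elements of the right-angled pentagon Coxeter group. For reduced $x$ and $v$,
\begin{equation}\label{eq:reduced}
xv\text{ is reduced if and only if }\last(x)\cap\first(v)=\emptyset.
\end{equation}
In particular, the events enabled at $x$ correspond to the letters outside $\last(x)$.

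\begin{lemma}\label{lem:baseBG}
$\B$ satisfies BG with $K=1$.
\end{lemma}
\begin{proof}
Let $x,y$ be compatible, and write $x=wu$ and $y=wv$ with $w=x\cap y$. Then $u,v$ are reduced, and every letter of $u$ is independent of every letter of $v$. If $|u|\geq2$ then $u$ contains two distinct letters. These have at most one common neighbour in the pentagon. So $v$ uses at most one letter, and $|v|\leq1$.
\end{proof}

For a non-empty configuration $x$ of $\B$, let $\pi(x)$ be the least member of $\first(x)\subseteq\{0,\dots,4\}$. Define $\theta(x,y)\in\Z/2$ to be $1$ if $\{\pi(x),\pi(y)\}=\{0,4\}$, and $0$ otherwise. If $x,y,z$ are non-empty and pairwise compatible, then $\pi(x),\pi(y),\pi(z)$ all belong to $\first(x\cup y\cup z)$, so two of them are equal. In that case
\begin{equation}\label{eq:cocycle}
\theta(x,y)=\theta(z,x)+\theta(z,y).
\end{equation}

For $n\geq1$ let $H_n$ be the graph whose vertices are the configurations of $\B$ of size $n$, with $x,y$ adjacent when $x\cup y$ is a configuration of size $n+1$.

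\begin{lemma}\label{lem:cycle}
Each $H_n$ is a cycle, and the sum of $\theta$ over its edges is $1$.
\end{lemma}
\begin{proof}
A vertex adjacent to $x$ is obtained by undoing a letter $s\in\last(x)$ and performing a letter $s'=s\pm1$ outside $\last(x)$. Whether $\last(x)$ has one element or two, there are exactly two such pairs $(s,s')$. So $H_n$ is a finite graph in which all degrees are two.

We proceed by induction. The graph $H_1$ is the pentagon, with sum $1$. Suppose that $H_n$ is the cycle $(x_i)_{i\in\Z/m}$, with sum $1$, and put $z_i=x_i\cup x_{i+1}$. The letters enabled at $x_i$ form a path in the pentagon. So the successors of $x_i$ span a connected subgraph of $H_{n+1}$, which contains $z_{i-1}$ and $z_i$. Every vertex of $H_{n+1}$ is a successor of some $x_i$. Hence $H_{n+1}$ is connected, and is a cycle.

Join $z_{i-1}$ to $z_i$ by a walk through successors of $x_i$. By~\eqref{eq:cocycle}, the sum of $\theta$ along it is $\theta(x_i,z_{i-1})+\theta(x_i,z_i)$. Together these walks form a closed walk with sum
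\[
\sum_i\bigl(\theta(x_i,z_i)+\theta(x_{i+1},z_i)\bigr)=\sum_i\theta(x_i,x_{i+1})=1.
\]
The sum along a closed walk in a cycle is a multiple of the sum over the cycle. So the latter is $1$.
\end{proof}

\subsection{Adding flags}

From now on we refer to the events and configurations of $\B$ as \emph{base} events and configurations. In the rest of this section, $\en(x)$ denotes the set of base events enabled at $x$.

\begin{definition}\label{def:Eomega}
Let $\omega=(\omega_n)_{n\geq1}$ be a sequence in $\Z/2$. The structure $\E_\omega$ extends $\B$ by two maximal events $\flag x0$ and $\flag x1$, called \emph{flags}, for each non-empty base configuration $x$.
\begin{enumerate}
\item The events strictly below $\flag xi$ are those of $x$.
\item A base event $e$ is in conflict with $\flag xi$ if and only if $e\notin x\cup\en(x)$.
\item Distinct flags $\flag xi$ and $\flag yj$ are in conflict unless $x,y$ are adjacent in some $H_n$ and $i+j=\omega_n\theta(x,y)$.
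\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:es}
$\E_\omega$ is an event structure satisfying BD and BG.
\end{lemma}
\begin{proof}
We check that $a\cf b<c$ implies $a\cf c$. The event $b$ is a base event, and there is nothing to prove if $a$ and $c$ are too. There are three further cases.
\begin{itemize}
\item If $a$ is a base event and $c=\flag yj$, then $b\in y$, so $a\notin y\cup\en(y)$.
\item If $a=\flag xi$ and $c$ is a base event, then $c\notin x\cup\en(x)$, because this set is downward closed and omits $b$.
\item If $a=\flag xi$ and $c=\flag yj$, then $b$ shows that $y\not\subseteq x\cup\en(x)$. So $y$ is neither equal nor adjacent to $x$.
\end{itemize}

If $\flag xi$ is enabled at a configuration with base part $y$, then $x\subseteq y\subseteq x\cup\en(x)$. So $x$ is obtained from $y$ by removing some of its at most two maximal events. At most eight flags and five base events are therefore enabled, which gives BD.

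By Lemma~\ref{lem:cycle}, each flag is concurrent with exactly two other flags. So a configuration contains at most three flags, and Lemma~\ref{lem:baseBG} gives BG with $K=4$.
\end{proof}

\begin{lemma}\label{lem:periodic}
If $\omega$ is eventually periodic then $\E_\omega$ satisfies RP.
\end{lemma}
\begin{proof}
Consider a forward transition from a configuration with base part $y$. If its event is a base event, label it by the letter of that event. If its event is $\flag xi$, label it by $i$ and the set of letters of $y\setminus x$. The maximal events of $y$ have distinct letters, so this is a port labelling.

Let $y$ be a base configuration, and let $y^-$ be $y$ without its maximal events. We may assume $y^-\neq\emptyset$, as this excludes only finitely many $y$. A flag $\flag xi$ belongs to $\E_\omega/y$ exactly when $y\subseteq x\cup\en(x)$, and then $x=y^-v$ for some trace $v$. Describing base configurations and flags by these suffixes $v$, we see that the labelled future of $y$ is determined by:
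\begin{itemize}
\item the set $\last(y^-)$, which by~\eqref{eq:reduced} determines the admissible $v$;
\item the trace $u$, of length at most two, with $y=y^-u$;
\item the sequence $(\omega_{|y^-|+k})_{k\geq0}$;
\item the function $v\mapsto\pi(y^-v)$.
\end{itemize}
The last function depends only on $\first(y^-)$ and the set of letters occurring in $y^-$. So each item has finitely many possible values. Every other configuration is obtained from a base configuration by adding at most three flags. Hence there are finitely many labelled futures in all.
\end{proof}

\begin{proposition}\label{prop:regular}
$\E_\omega$ is regular for every $\omega$.
\end{proposition}
\begin{proof}
Let $\E_{\mathbf0}$ be the structure for the zero sequence. It satisfies FF by Lemma~\ref{lem:periodic}. Every non-empty configuration of $\E_\omega$ contains one of the five minimal events $s$ of $\B$. So it suffices to show $\E_\omega/\{s\}\cong\E_{\mathbf0}/\{s\}$.

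These residuals have the same events. If $\flag xi$ is one of them, then $x$ is compatible with $\{s\}$. Consider the bijection which fixes the base events and sends
\[
\flag xi\ \longmapsto\ \flag{x}{\,i+\omega_{|x|}\,\theta(\{s\},x)}.
\]
It preserves causality and all conflicts involving a base event. Let $x,y$ be adjacent in $H_n$ and compatible with $\{s\}$. By~\eqref{eq:cocycle}, the indices of the images of $\flag xi$ and $\flag yj$ add up to $i+j+\omega_n\theta(x,y)$. So the images are concurrent in $\E_{\mathbf0}$ exactly when the original flags are concurrent in $\E_\omega$. All other pairs of distinct flags are in conflict in both structures.
\end{proof}

\begin{remark}
An observer who can undo events can recover $\omega_n$. From $x\cup\{\flag xi\}$, choose $y$ adjacent to $x$ in $H_n$. Perform the event of $y\setminus x$, and then the only available flag over $y$. Now undo the old flag and the event of $x\setminus y$. After one circuit of $H_n$ the observer is back at $x$, holding the flag $\flag x{i+\omega_n}$.
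\end{remark}

\subsection{Finite descriptions force periodicity}

\begin{proposition}\label{prop:aperiodic}
If $\E_\omega$ satisfies RP then $\omega$ is eventually periodic.
\end{proposition}
\begin{proof}
Fix a port labelling as in RP, and order its labels linearly. The \emph{type} of a base configuration is the isomorphism class of its labelled future in $\E_\omega$.

We first identify what isomorphisms between such futures must preserve. For a base configuration $y$, the flags in $\E_\omega/y$ are exactly its maximal events, because a base event $e$ of this residual lies below $\flag{y\cup\dn e}0$. So isomorphisms preserve flags and base configurations.

Next, let $x$ be a non-empty base configuration. Among the flags enabled at $x$, only $\flag x0$ and $\flag x1$ are in conflict with no member of $\en(x)$. Indeed, any other is $\flag{x'}i$ with $x'\subsetneq x$. Take a maximal event of $x$ outside $x'$, with letter $s$. The letter $s+2$ is enabled at $x$, and the corresponding event lies above the chosen one. It is therefore outside $x'\cup\en(x')$, and in conflict with $\flag{x'}i$.

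Let $\sigma(x)$ be the index $i$ for which the transition from $x$ with event $\flag xi$ has the smaller label. For an edge $\{x,x'\}$ of $H_n$, put $\chi(x,x')=0$ if $\flag x{\sigma(x)}$ and $\flag{x'}{\sigma(x')}$ are concurrent, and $\chi(x,x')=1$ otherwise. Then
\[
\chi(x,x')=\sigma(x)+\sigma(x')+\omega_n\theta(x,x')\qquad\text{in }\Z/2.
\]
By Lemma~\ref{lem:cycle}, the sum of $\chi$ over the edges of $H_n$ is $\omega_n$.

Group these edges by $y=x\cap x'$. By the two observations above, the sum over the group of $y$ depends only on the type $q$ of $y$. Call it $\chi_q$. If $N_n(q)$ is the number of base configurations of size $n$ and type $q$, then
\begin{equation}\label{eq:omega}
\omega_n=\sum_qN_{n-1}(q)\,\chi_q\pmod2.
\end{equation}

A non-empty base configuration has $k\in\{1,2\}$ maximal events. In $\B$ it is the target of $k$ forward transitions and the top of $k-1$ diamonds. Hence, for $n\geq2$,
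\[
N_n(q)=\sum_{q'}N_{n-1}(q')M(q',q)-\sum_{q'}N_{n-2}(q')M'(q',q).
\]
Here $M(q',q)$ and $M'(q',q)$ count the forward transitions and the diamonds of $\B$ which start at a given configuration of type $q'$ and end at one of type $q$. These numbers depend only on the types. Modulo $2$, the pair of vectors $(N_{n-1},N_n)$ thus evolves by a fixed map on a finite set. It is eventually periodic, and by~\eqref{eq:omega} so is $\omega$.
\end{proof}

We can now answer Q1 and Q2.

\begin{theorem}\label{thm:counter}
The event structures $\E_\omega$ are regular, have hyperbolic domains, and are pairwise non-isomorphic. The following are equivalent:
\begin{enumerate}
\item $\E_\omega$ is a net unfolding;
\item $\E_\omega$ is strongly regular;
\item $\omega$ is eventually periodic.
\end{enumerate}
\end{theorem}
\begin{proof}
Regularity is Proposition~\ref{prop:regular}. Hyperbolicity follows from Lemma~\ref{lem:es} and Proposition~\ref{prop:hyp}. The maximal events with exactly $n$ events strictly below them are the flags over $H_n$. By Lemma~\ref{lem:cycle}, their concurrency graph is one cycle if $\omega_n=1$ and two cycles if $\omega_n=0$. So the isomorphism class of $\E_\omega$ determines $\omega$. Conditions (1) and (2) are equivalent to RP by Theorem~\ref{thm:char}, and RP is equivalent to (3) by Lemma~\ref{lem:periodic} and Proposition~\ref{prop:aperiodic}.
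\end{proof}

\begin{example}[BD, FF and BG do not imply RP]
Let $\omega_n=1$ exactly when $n$ is a perfect square. Then $\E_\omega$ is regular and has a hyperbolic domain, but it is neither a net unfolding nor strongly regular.
\end{example}

\section{Undecidability}\label{sec:undec}

Theorem~\ref{thm:char} assumes hyperbolicity only of the domain, and so it applies as soon as grids of forward transitions are bounded. Such grids correspond to tilings, and this lets us answer Q3.

A finite set of Wang tiles is \emph{4-way deterministic} if, at each of the four corners, the colours of the two sides meeting there determine at most one tile. We use two known results. It is undecidable whether such a set tiles the plane~\cite{Luk09}. There is such a set $T_0$ which tiles the plane but has no doubly periodic tiling~\cite{KP99}.

\begin{theorem}\label{thm:undec}
Given a finite directed nonpositively curved square complex and one of its vertices, it is undecidable whether the associated strongly regular event structure is a net unfolding.
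\end{theorem}
\begin{proof}
Given a non-empty 4-way deterministic set $T_1$, let $T=T_1\times T_0$, with pairs of colours on the sides. This set is 4-way deterministic and has no doubly periodic tiling. It tiles the plane exactly when $T_1$ does.

We use a variant of the complex in~\cite{CC20}. Keep horizontal and vertical colours disjoint. Take one vertex $v$, a directed loop for each colour, and a square for each tile, with its sides directed east and north. The link of $v$ is bipartite, and it has no multiple edges by 4-way determinism. So the complex is nonpositively curved. Subdivide each square into four quarters, and attach $k$ outgoing pendant edges to the centre of the $k$th tile. The resulting complex $Y$ is still directed and nonpositively curved. Let $\E$ be the event structure of a lift of $v$. We show that $\E$ is a net unfolding exactly when $T$ does not tile the plane.

Suppose that $T$ does not tile the plane. By compactness, it tiles no $n\times n$ square for some $n$. Assume that compatible configurations $x,y$ have both differences of size at least $2n+1$. Take forward paths $(x_i)$ and $(y_j)$ of length $2n+1$ from $x\cap y$ towards $x$ and $y$. The configurations $x_i\cup y_j$ form a grid of diamonds. The universal cover is a CAT(0) square complex, so each diamond bounds a square, which projects to a quarter of a tile.

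One direction of the grid is horizontal throughout and the other is vertical. In each direction, edges alternate between first and second halves of tiles. An edge interior to a tile has just one quarter on each side. So the quarters assemble into whole tiles with matching colours, and these include an $n\times n$ square. This is a contradiction. Hence BG holds with $K=2n$, and $\E$ is a net unfolding by Proposition~\ref{prop:hyp} and Theorem~\ref{thm:char}.

Suppose now that $T$ tiles the plane. Here we follow the argument of~\cite{CC20}. A tiling of the first quadrant lifts to configurations $x_{i,j}$, for $i,j\geq0$, whose unit squares are diamonds. Tile centres have both coordinates odd. The future of a centre determines its tile, since over the $k$th tile exactly $k$ successors are maximal configurations.

If $\E$ satisfied RN, there would be odd $i<i'$ for which $x_{i,0}$ and $x_{i',0}$ have isomorphic labelled futures. The vertical paths from these two configurations perform the same events, and so have the same labels. A label sequence determines at most one path from a given configuration, so the isomorphism sends $x_{i,j}$ to $x_{i',j}$ for every $j$. Two columns of the tiling are therefore equal. Two rows of the strip between them are equal by the pigeonhole principle, and we obtain a doubly periodic tiling. This is impossible, so $\E$ is not a net unfolding.
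\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Chalopin and Chepoi~\cite{CC20,CC19}. Their positive result for hyperbolic complexes passes to a finite special cover, using the theorems of Agol~\cite{Agol13} and of Haglund and Wise~\cite{HW08}. Theorem~\ref{thm:char} includes that result, since the domain is a convex part of the universal cover. Our proof labels only the domain, and it gives no finite cover of the original complex. Their counterexamples satisfy RP and fail BG, whereas ours satisfy BG and fail RP. Our flags resemble the hairs of~\cite{CC19}, which are maximal events attached to configurations. The difference is that flags over adjacent configurations may be concurrent.

In Theorem~\ref{thm:undec}, the construction and the case where a tiling exists are adapted from~\cite{CC20}. The new part is the case where no tiling exists. Bridson and Wilton~\cite{BW14} study the related recognition problem for virtually special cube complexes.

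Finite nice labellings, without any regularity condition, need not exist for event structures of finite degree~\cite{Che12}. See also~\cite{DP26} for the related problem of embedding square complexes in products of trees. They do exist for hyperbolic domains, as observed in~\cite[Section~2.1]{CC19} on the basis of an argument of Haglund. The work in Section~\ref{sec:labels} lies in keeping the number of labelled futures finite. Determining a future from bounded data around a state goes back to Cannon's cone types~\cite{Can84}, and Pawlik~\cite{Paw15} refines such types to separate nearby elements of a hyperbolic group. Lemma~\ref{lem:reduce} is due to~\cite{CV86,GPS88}.

The Parabolic Lemma was introduced by Danos and Krivine~\cite{DK04} for reversible CCS. Lanese, Phillips and Ulidowski~\cite{LPU23} derived it from axioms on an arbitrary transition system with independence. They do not consider regularity or the existence of finite nets.

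\section{Conclusion and Future Work}

For hyperbolic domains, Thiagarajan's conjecture is false as stated, and it becomes true when regularity is replaced by strong regularity. Regularity bounds the number of futures but does not control how overlapping futures are glued together. When futures have infinitely many automorphisms, the gluing can store an arbitrary binary sequence. A regular port labelling excludes this, and bounded rollback then suffices to construct a regular nice labelling.

Our characterisation does not extend to all domains. It would be interesting to know how far BG can be weakened, for instance so as to include the conflict-free case of~\cite{NT02}. We have also made no attempt to minimise the number of labels, and we do not know how large the smallest net can be in terms of $K$ and the number of port-labelled futures.

\end{document}
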